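\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\ASym}{ASym}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\begin{document}

\title[Twenty Vertex model and the Aztec triangle]{Twenty Vertex model and the Aztec triangle:\\ a short proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Di Francesco's theorem that the configurations of the 20 Vertex model on a quadrangle with domain wall boundaries are as numerous as the domino tilings of the Aztec triangle. The sum over one column of the model is a product of $2\times2$ matrices, which telescopes under a single quadratic relation. This expresses the partition function as an antisymmetrized product, and a Laplace expansion turns that product into the lattice path determinant for the tilings. The Lindstr\"om--Gessel--Viennot theorem is the only result used without proof. The same computation yields the refined correspondence.
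\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Triangular ice and domino tilings}\label{backsec}

The Twenty Vertex (20V) model \cite{Kel,Bax} is the ice model of the triangular lattice: edges are oriented so that three of the six arrows at each vertex point inward. Di Francesco and Guitter \cite{DG} studied it with domain wall boundary conditions, and conjectured that on a family of pentagons it has as many configurations as certain triangular regions have domino tilings. Di Francesco \cite{DF} proved this for the largest members of the two families, the quadrangle $\cQ_n$ and the Aztec triangle $\cT_n$. The common values are $1,4,60,3328,678912,\dots$, and the product formula that he conjectured for them was established in \cite{KKS}.

We know of two routes to Di Francesco's theorem. The original one introduces integrable weights and uses the Yang--Baxter equation to reach a Six Vertex model with a U-turn boundary. It then quotes the determinant formula of Tsuchiya and Kuperberg \cite{Tsu,Kup}, computes a singular homogeneous limit, and compares the result with a lattice path determinant. The second route evaluates both numbers. Yoshida \cite{Yos} uses Yang--Baxter moves to build a probabilistic bijection from 20V configurations, through Six Vertex configurations, to weighted Gelfand--Tsetlin patterns. Fischer and Schreier-Aigner \cite{FSA} had enumerated these patterns by means of an operator formula \cite{AF}, a bounded Littlewood identity \cite{Fis24} and a computer-assisted determinant evaluation. The tilings are enumerated by Corteel, Huang and Krattenthaler \cite{CHK}, and more briefly by Byun and Ciucu \cite{BC}.

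The proof given here works directly with the unweighted model. It involves no Yang--Baxter move, no intermediate model and no determinant evaluation.

Several of its ingredients have earlier sources. The function $\Psi$ of Section~\ref{pfsec} is a Bethe ansatz wave function (compare \cite{Lieb,Bor}), and Lemma~\ref{exlem} is the usual two-particle condition, which also underlies Fischer's formula for monotone triangles \cite{Fis06}. Up to normalization, $\Psi$ is the generating function of \cite{AF} at the parameters of \cite{FSA}. Hence the fact that $\Psi(0,\dots,0)$ counts 20V configurations also follows by combining those papers with \cite{Yos}, and a determinant for $\Psi_{(1,\dots,n)}$ is a special case of the identity of \cite{Fis24} recalled in \cite[Section 3]{FSA}. Lemma~\ref{aslem} is due to Aigner, Fischer, Konvalinka, Nadeau and Tewari \cite{AFKNT}. We follow Fischer and H\"ongesberg \cite{FH} both in its proof and in the device of inserting a symmetric factor to make it applicable. The contributions of this paper are the telescoping of a 20V column (Lemma~\ref{collem}), which leads to $\Psi$ in one step, and the direct identification of $\Psi$ with the tiling determinant (Theorem~\ref{detthm}).

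\subsection{Plan of the paper and statement of results}

Write $Z_n^{20V}$ for the number of configurations on $\cQ_n$, and $Z_n^{DT}$ for the number of domino tilings of $\cT_n$. Section~\ref{pfsec} defines the model and expresses $Z_n^{20V}$ through $\Psi$. Section~\ref{dtsec} defines $\cT_n$ and derives the standard determinant for $Z_n^{DT}$. Section~\ref{corrsec} compares the two expressions and obtains the main theorem of \cite{DF}.

\begin{thm}\label{mainthm}
For every $n\ge1$ we have $Z_n^{20V}=Z_n^{DT}$.
\end{thm}

Both families can be drawn as lattice paths, and this gives the refinements of \cite{DF}. Let $Z^{20V}_{n,k}$ count the configurations in which a path enters the last column at its $k$-th vertex from the bottom, for $1\le k\le 2n-1$, and put $Z^{20V}_{n,0}=0$. Let $Z^{DT}_{n,k}$ count the tilings whose top path ends with exactly $k$ down steps. Section~\ref{refsec} keeps one variable free and proves \cite[Theorem 6.2]{DF}, which we state coefficient by coefficient.

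\begin{thm}\label{refthm}
We have $Z^{20V}_{n,k}=Z^{20V}_{n,2n-k}$ for $1\le k\le 2n-1$, and
$$Z^{DT}_{n,k}=Z^{20V}_{n,n-k}+Z^{20V}_{n,n-k-1}\qquad(0\le k\le n-1).$$
\end{thm}

Section~\ref{concsec} recovers the two determinant formulas of \cite{DF} and comments on the scope of the method.

\section{Partition function of the 20V model, column by column}\label{pfsec}

\subsection{The model and its boundary conditions}\label{modelsec}

Number the columns from left to right and the rows from top to bottom, and let $(c,y)$ be the vertex in column $c$ and row $y$. Three edges leave it: a horizontal edge to $(c+1,y)$, a diagonal edge to $(c+1,y+1)$ and a vertical edge to $(c,y+1)$. Call an edge \emph{occupied} if its arrow follows this direction, and \emph{empty} otherwise. The ice rule then says that as many occupied edges enter a vertex as leave it.

The quadrangle is
$$\cQ_n=\{(c,y):\ 1\le c\le n,\ \ 1\le y\le n+c-1\}.$$
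The edges with exactly one end in $\cQ_n$ are fixed. The $n$ horizontal edges entering the first column are occupied, as is the vertical edge below each column, and all the others are empty. This is the boundary condition called DWBC3 in \cite{DG,DF}. A \emph{configuration} is a choice of occupied inner edges that obeys the ice rule throughout $\cQ_n$.

The \emph{input} of a column is the list $\by=(y_1\le\dots\le y_m)$ of the rows at which occupied non-vertical edges enter it. A row occurs at most twice in this list. A \emph{filling} of the column is a choice of occupied edges among those leaving its vertices that obeys the ice rule, with the vertical edge above the column empty and the one below it occupied. Exactly $m-1$ occupied non-vertical edges then leave the column. The rows at which they end form the \emph{output} $\bz=(z_1\le\dots\le z_{m-1})$.

Each column of $\cQ_n$ reaches one row lower than the previous one, so no output falls outside the domain. The last column has $m=1$ and therefore a unique filling. Thus a configuration amounts to a sequence of fillings of the columns $1,\dots,n-1$, where the first input is $(1,2,\dots,n)$ and each output is the next input.

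\subsection{An exchange relation}

Throughout the paper we put
$$X=\frac{1+x}{1-x},\qquad X_i=\frac{1+x_i}{1-x_i},$$
and
\begin{equation}\label{defS}
S(x_i,x_j)=\frac{1-X_i+X_j+X_iX_j}{2}=\frac{1-x_i+x_j+x_ix_j}{(1-x_i)(1-x_j)}.
\end{equation}
Let $\ASym F=\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)F(x_{\sigma(1)},\dots,x_{\sigma(m)})$ and $\Delta(x_1,\dots,x_m)=\prod_{i<j}(x_j-x_i)$. For an input $\by$, define
\begin{equation}\label{defPsi}
\Psi_\by(x_1,\dots,x_m)=\frac{1}{\Delta(x_1,\dots,x_m)}\,\ASym\Big(\prod_{i<j}S(x_i,x_j)\prod_{i}X_i^{y_i}\Big).
\end{equation}
Antisymmetric polynomials are divisible by $\Delta$, so $\Psi_\by$ is a polynomial divided by a power of $\prod_i(1-x_i)$. In particular, any of its variables may be set to $0$.

We record outputs as words in noncommuting letters. Let $\cA$ be the associative $\Q$-algebra with unit generated by letters $[f]$, which depend $\Q$-linearly on $f\in\Q(x)$, subject to
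\begin{equation}\label{exch}
\big([f]+[Xf]\big)^2=2\,[f]\,[Xf]\qquad\text{for all }f.
\end{equation}
It is graded by the length of words.

\begin{lemma}\label{exlem}
The formula
$$\big\langle [f_1]\cdots[f_m]\big\rangle=\ASym\Big(\prod_{i<j}S(x_i,x_j)\prod_i f_i(x_i)\Big)$$
defines a linear map on the part of $\cA$ of degree $m$.
\end{lemma}

\begin{proof}
The formula is multilinear, so we only need to check \eqref{exch}. Placed in positions $i,i+1$ of a word, the difference of its two sides contributes the factor
$$f(x_i)f(x_{i+1})\big((1+X_i)(1+X_{i+1})-2X_{i+1}\big)=2f(x_i)f(x_{i+1})\,S(x_{i+1},x_i).$$
The whole argument of $\ASym$ is then symmetric in $x_i$ and $x_{i+1}$, so the result is $0$.
\end{proof}

\subsection{Summation over one column}

Put $g_y=[X^y/x]$.

\begin{lemma}\label{collem}
For a column with input $\by=(y_1,\dots,y_m)$, the following holds in $\cA$:
\begin{equation}\label{colsum}
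\sum_{\text{fillings}}[X^{z_1}]\cdots[X^{z_{m-1}}]
=\sum_{r=1}^m(-1)^{r-1}\,g_{y_1}\cdots g_{y_{r-1}}\;g_{y_{r+1}+1}\cdots g_{y_m+1}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the vertex in row $y$, and set
$$e_0=1,\qquad e_1=[X^y]+[X^{y+1}],\qquad e_2=[X^y][X^{y+1}],\qquad e_{-1}=e_3=0.$$
Then $e_p$ lists the ways to occupy $p$ of the two non-vertical edges leaving the vertex. Suppose that $y$ occurs $k\in\{0,1,2\}$ times in $\by$, and let $\alpha,\beta\in\{0,1\}$ be the occupation numbers of the vertical edges above and below the vertex. The ice rule reads $p=k+\alpha-\beta$. Hence the left side of \eqref{colsum} is the upper right entry of the ordered product, over the rows $y=1,\dots,h$ of the column, of the matrices
$$L_k=(e_{k+\alpha-\beta})_{\alpha,\beta=0,1}=\begin{pmatrix}e_k&e_{k-1}\\ e_{k+1}&e_k\end{pmatrix}.$$

We use \eqref{exch} twice. With $f=X^y$ it says $e_1^2=2e_2$. So $e_1$ and $e_2$ commute, and $e_{p+1}=e_pe_1-e_{p-1}e_2$ for $p=0,1,2$. In matrix form,
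$$L_k=L_0N^k\quad(k=0,1,2),\qquad\text{where } N=\begin{pmatrix}e_1&1\\-e_2&0\end{pmatrix}.$$
Next write $a=g_y$ and $b=g_{y+1}$. With $f=X^y/x$, relation \eqref{exch} says $a^2+b^2=ab-ba$. Since $(X-1)/x=1+X$, we obtain
$$e_1=b-a,\qquad e_2=\tfrac12(b-a)^2=-ba.$$
Therefore the matrices
$$U_y=\begin{pmatrix}1&0\\ g_y&1\end{pmatrix},\qquad K_y=\begin{pmatrix}-g_y&1\\0&g_{y+1}\end{pmatrix}$$
satisfy
$$L_0=U_y^{-1}U_{y+1},\qquad U_{y+1}N=\begin{pmatrix}b-a&1\\ b^2&b\end{pmatrix}=K_yU_{y+1}.$$

It follows that $L_k=U_y^{-1}K_y^k\,U_{y+1}$, and the product over the column telescopes to
$$U_1^{-1}K_{y_1}K_{y_2}\cdots K_{y_m}U_{h+1}.$$
The outer factors are lower unitriangular, so they do not affect the upper right entry. The upper right entry of $K_{y_1}\cdots K_{y_m}$ is the right side of \eqref{colsum}.
\end{proof}

\subsection{The partition function}

\begin{thm}\label{pfthm}
We have
$$\Psi_{(1,\dots,n)}(0,\dots,0,x)=\sum_{k=1}^{2n-1}Z^{20V}_{n,k}\,X^{2n-k}.$$
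In particular, $Z_n^{20V}=\Psi_{(1,\dots,n)}(0,\dots,0)$.
\end{thm}

\begin{proof}
Take a column with an input $\by$ of length $m\ge2$, and evaluate \eqref{defPsi} at $(0,x_1,\dots,x_{m-1})$. We have $S(x,0)=1$ and $S(0,x)=X$. So the permutations that put the value $0$ in position $r$ contribute
$$(-1)^{r-1}\big\langle[X^{y_1}]\cdots[X^{y_{r-1}}]\,[X^{y_{r+1}+1}]\cdots[X^{y_m+1}]\big\rangle$$
to the antisymmetrization. The denominator is $x_1\cdots x_{m-1}\,\Delta(x_1,\dots,x_{m-1})$, and division by $x_1\cdots x_{m-1}$ turns each letter $[X^y]$ into $g_y$. Lemmas~\ref{exlem} and~\ref{collem} now give
$$\Psi_\by(0,x_1,\dots,x_{m-1})=\sum_{\text{fillings}}\Psi_\bz(x_1,\dots,x_{m-1}).$$
Apply this to the columns $1,\dots,n-1$ in turn. Each configuration contributes $\Psi_{(y)}(x)=X^y$, where $(y)$ is the input of its last column. The $k$-th vertex from the bottom of that column lies in row $y=2n-k$.
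\end{proof}

\section{Domino tilings as lattice paths}\label{dtsec}

\subsection{The Aztec triangle and its path model}

For integers $s,t$, let the \emph{cell} $(s,t)$ be the square $[s,s+1]\times[t-\frac12,t+\frac12]$, colored black if $s+t$ is even and white otherwise. The Aztec triangle $\cT_n$ is the union of the cells with
$$s\ge0,\qquad 2\lceil s/2\rceil\le t\le\min(2n-1+s,\ 4n-2-s).$$
As in \cite[Section 3]{DF}, we use the standard encoding of tilings by Schr\"oder paths. These have up steps $(1,1)$, down steps $(1,-1)$ and horizontal steps $(2,0)$. They start at the points $O_i=(0,2i)$ and end at the points $E_j=(2j+1,2j+1)$, where $0\le i,j\le n-1$.

We recall the encoding. Along a path, $t-s$ never increases and $t+s$ never decreases. So a path from $O_i$ to $E_j$ stays in
$$R=\{(s,t):\ s+t\text{ even},\ \ 0\le s\le t,\ \ t-s\le 2n-2,\ \ t+s\le 4n-2\}.$$
The points of $R$ other than the $E_j$ are exactly the midpoints of the left sides of the black cells of $\cT_n$. The points other than the $O_i$ are exactly the midpoints of the right sides of its white cells. In each domino, draw the step from the point of its black cell to the point of its white cell, and draw nothing if these coincide. The steps join into vertex-disjoint paths from the $O_i$ to the $E_j$. Conversely, such a family determines a tiling, with one domino for each step and one horizontal domino centered at each unvisited point of $R$.

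\subsection{Generating function and determinant}\label{lgvsec}

We use the Lindstr\"om--Gessel--Viennot theorem \cite{Lin,GV} in the following form. Suppose that the vertices $O_{n-1},\dots,O_0,E_0,\dots,E_{n-1}$ lie in this cyclic order on the outer boundary of a finite plane acyclic directed graph. Then the number of families of $n$ vertex-disjoint paths from the $O_i$ to the $E_j$ is $\det(M_{i,j})$, where $M_{i,j}$ is the number of paths from $O_i$ to $E_j$. The steps within $R$ form such a graph, so
\begin{equation}\label{lgv}
Z_n^{DT}=\det_{0\le i,j\le n-1}(M_{i,j}).
\end{equation}

The numbers $M_{i,j}$ do not depend on $n$ and make sense for all $i,j\ge0$. A path from $O_i$ to $E_j$ has width $2j+1$, and exactly $i$ of its steps are down or horizontal. It is thus a run of up steps followed by $i$ blocks, each made of one down or horizontal step and a run of up steps (runs may be empty). Marking width by $x$, we get
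\begin{equation}\label{defpsi}
M_{i,j}=\frac{\psi(x)^i}{1-x}\bigg\vert_{x^{2j+1}},\qquad \psi(x)=\frac{x+x^2}{1-x}=xX,
\end{equation}
where the bar denotes extraction of a coefficient. Equivalently, the series $\mu_i(v)=\sum_{j\ge0}M_{i,j}v^j$ satisfy
\begin{equation}\label{mu}
2x\,\mu_i(x^2)=\frac{\psi(x)^i}{1-x}-\frac{\psi(-x)^i}{1+x}.
\end{equation}

\section{The correspondence}\label{corrsec}

\subsection{Two determinant lemmas}

\begin{lemma}[\cite{AFKNT}, {\cite[Lemma 4.1]{FH}}]\label{aslem}
Let $A_1,\dots,A_n,B_1,\dots,B_n$ lie in a commutative ring, and let $P_j$ be a monic polynomial of degree $j$ over that ring, for $1\le j\le n$. Then
$$\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\prod_{1\le i\le j\le n}\big(A_{\sigma(j)}-B_{\sigma(i)}\big)=\det_{1\le i,j\le n}\big(P_j(A_i)-P_j(B_i)\big).$$
\end{lemma}

\begin{proof}
Constant terms cancel in each entry, so column operations show that the determinant does not depend on the $P_j$. Choose $P_n(w)=\prod_{i=1}^n(w-B_i)$ and expand along the last column. The result is $\sum_r(-1)^{n-r}D_r\prod_{i=1}^n(A_r-B_i)$, where $D_r$ is the determinant of size $n-1$ without $A_r$ and $B_r$. By induction, the $r$-th term is the sum over the permutations with $\sigma(n)=r$.
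\end{proof}

The second lemma is the usual confluent limit. Let $c_0,\dots,c_{n-1}$ be the cofactors of the last column of the matrix in \eqref{lgv}.

\begin{lemma}\label{conflem}
At $(v_1,\dots,v_n)=(0,\dots,0,v)$, the power series
$$\frac{\det_{1\le i,j\le n}\big(\mu_{i-1}(v_j)\big)}{\Delta(v_1,\dots,v_n)}$$
equals $v^{1-n}\sum_ic_i\,\mu_i(v)$. Its constant term is $Z_n^{DT}$.
\end{lemma}

\begin{proof}
Let $\bM_j$ be the column $(M_{i,j})_{0\le i\le n-1}$. Setting $v_1=0$ turns the first column into $\bM_0$. For each $j>1$, subtract it from column $j$ and divide that column by the factor $v_j$ of $\Delta$. Repeating this with $v_2,\dots,v_{n-1}$ leaves
$$\det\Big(\bM_0,\dots,\bM_{n-2},\ \sum_{j\ge n-1}\bM_j\,v^{j-n+1}\Big).$$
At $v=0$ this is \eqref{lgv}. Extending the sum to all $j\ge0$ does not change the determinant, and gives the first claim.
\end{proof}

\subsection{Proof of the main theorem}

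\begin{thm}\label{detthm}
We have
$$\Psi_{(1,\dots,n)}(x_1,\dots,x_n)=\frac{\det_{1\le i,j\le n}\big(\mu_{i-1}(x_j^2)\big)}{\Delta(x_1^2,\dots,x_n^2)}\ \prod_{i=1}^n(1-x_i^2)X_i^n .$$
\end{thm}

\begin{proof}
The link between the two models is the factorization
\begin{equation}\label{link}
\psi(x_j)-\psi(-x_i)=\frac{(x_i+x_j)(1-x_i+x_j+x_ix_j)}{(1+x_i)(1-x_j)}=(x_i+x_j)\,\frac{S(x_i,x_j)}{X_i}.
\end{equation}
Apply Lemma~\ref{aslem} with $A_i=\psi(x_i)$, $B_i=\psi(-x_i)$ and $P_j(w)=(1+w)w^{j-1}$. By \eqref{link}, its left side is
$$\prod_i\frac{2x_i(1+x_i^2)}{1-x_i^2}\ \prod_{i<j}(x_i+x_j)\ \ASym\Big(\prod_{i<j}S(x_i,x_j)\prod_iX_i^{i-n}\Big).$$
Since $1+\psi(x)=(1+x^2)/(1-x)$, equation \eqref{mu} shows that its right side is
$$\prod_i2x_i(1+x_i^2)\ \det_{1\le i,j\le n}\big(\mu_{j-1}(x_i^2)\big).$$
Equate the two, take the symmetric factor $\prod_iX_i^{-n}$ out of $\ASym$, and use
$\Delta(x_1,\dots,x_n)\prod_{i<j}(x_i+x_j)=\Delta(x_1^2,\dots,x_n^2)$.
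\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Set $x_1=\dots=x_n=0$ in Theorem~\ref{detthm}. The left side becomes $Z_n^{20V}$ by Theorem~\ref{pfthm}, and the right side becomes $Z_n^{DT}$ by Lemma~\ref{conflem}.
\end{proof}

\section{Refined partition functions}\label{refsec}

\subsection{Refined domino tilings}

Only the top path reaches the line $s+t=4n-2$, and once there it descends along it. So it ends with exactly $k$ down steps when it first meets this line at $E'=(2n-1-k,2n-1+k)$. This is the form of the definition used in \cite{DF}.

\begin{lemma}\label{refdtlem}
For $0\le k\le n-1$,
$$Z^{DT}_{n,k}=\sum_{i=0}^{n-1}c_i\,\Big(\frac{1+u}{1-u}\Big)^{2n-1-i}\bigg\vert_{u^{i-k}}.$$
\end{lemma}

\begin{proof}
Delete the steps along the line $s+t=4n-2$ from the graph, and replace $E_{n-1}$ by the boundary point $E'$. By the theorem quoted in Section~\ref{lgvsec}, $Z^{DT}_{n,k}$ is the determinant \eqref{lgv} with a new last column. Its $i$-th entry counts the paths from $O_i$ to $E'$ whose last step is not a down step.

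Along such a path, $t+s$ increases by $2(2n-1-i)$. So the path consists of $2n-1-i$ blocks, each a run of down steps followed by one up or horizontal step. Moreover $t-s$ decreases by $2(i-k)$, so $i-k$ of its steps are down or horizontal. If $u$ marks these steps, a block has generating function $(1+u)/(1-u)$. Expanding along the last column gives the formula.
\end{proof}

\subsection{Proof of the refined correspondence}

\begin{proof}[Proof of Theorem~\ref{refthm}]
Evaluate Theorem~\ref{detthm} at $(0,\dots,0,x)$, divide by $X^n$, and put $u=1/X=(1-x)/(1+x)$. By Theorem~\ref{pfthm} and Lemma~\ref{conflem},
$$\sum_{l=1}^{2n-1}Z^{20V}_{n,l}\,u^{l-n}=(1-x^2)\,x^{2-2n}\sum_{i=0}^{n-1}c_i\,\mu_i(x^2).$$
This is an identity of rational functions. Its right side is even in $x$, and $x\mapsto-x$ sends $u$ to $1/u$. This proves $Z^{20V}_{n,l}=Z^{20V}_{n,2n-l}$.

Now multiply by $1+u=2/(1+x)$. Equation \eqref{mu} reads
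$$2x(1-x)\,\mu_i(x^2)=x^i\big(u^{-i}+(-u)^{i+1}\big),$$
and $1/x=(1+u)/(1-u)$. Hence
$$(1+u)\sum_{l=1}^{2n-1}Z^{20V}_{n,l}\,u^{l-n}=\sum_{i=0}^{n-1}c_i\,\Big(\frac{1+u}{1-u}\Big)^{2n-1-i}\big(u^{-i}+(-u)^{i+1}\big).$$
Expand at $u=0$ and take the coefficient of $u^{-k}$, for $0\le k\le n-1$. On the left it is $Z^{20V}_{n,n-k}+Z^{20V}_{n,n-k-1}$. On the right the terms $(-u)^{i+1}$ do not contribute, and Lemma~\ref{refdtlem} gives $Z^{DT}_{n,k}$.
\end{proof}

\begin{remark}
For $n=3$ the matrix in \eqref{lgv} has rows $(1,1,1)$, $(1,5,9)$ and $(0,5,25)$. Its determinant is $60$, and $(c_0,c_1,c_2)=(5,-5,4)$. Lemma~\ref{refdtlem} gives $Z^{DT}_{3,k}=37,19,4$, and Theorem~\ref{refthm} gives $Z^{20V}_{3,k}=4,15,22,15,4$. These agree with the values listed in \cite{DF}.
\end{remark}

\section{Discussion and conclusion}\label{concsec}

\subsection{Di Francesco's determinant formulas}

Theorems 1.1 and 1.2 of \cite{DF} give $Z_n^{20V}$ and $Z_n^{DT}$ in the form $\det_{0\le i,j\le n-1}(f\vert_{u^iv^j})$, with $f$ equal respectively to
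$$f_{20V}=\frac{(1+u^2)(1+2u-u^2)}{(1-u^2v)\big((1-u)^2-v(1+u)^2\big)},\qquad
f_{DT}=\frac{1+u}{(1-uv)^2-v(1+u)^2}.$$
Both follow from what we have proved. Indeed,
$$\sum_{i\ge0}u^i\,\frac{\psi(x)^i}{1-x}=\frac1{1-ux^2-(1+u)x},$$
and the odd part of this series in $x$ is $xf_{DT}(u,x^2)$. So $f_{DT}$ generates the $M_{i,j}$, and the second formula is \eqref{lgv}. For the first, we use the substitution of \cite[Section 4]{DF}:
$$f_{20V}(u,v)=\frac{1+2u-u^2}{1-u}\,f_{DT}\big(\psi(u),v\big).$$
It holds because $(1-\psi v)^2-v(1+\psi)^2=(1-u^2v)(1-v\psi^2/u^2)$ for $\psi=\psi(u)$. As $\psi(u)=u+O(u^2)$ and the prefactor is $1+O(u)$, it acts on the coefficient matrix by unitriangular row operations. The two determinants are therefore equal, and Theorem~\ref{mainthm} gives the first formula.

\subsection{Conclusion}

The correspondence rests on two properties of the function $S$. The relation \eqref{exch} that it imposes makes a column of the 20V model telescope, and by \eqref{link} it is a factor of $\psi(x_j)-\psi(-x_i)$, where $\psi$ generates the blocks of a Schr\"oder path.

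The proof uses signs and does not produce a bijection. It also does not settle the conjecture of \cite{DG} for general pentagons. There the bottom vertex of a truncated column loses its diagonal exit, so Lemma~\ref{collem} no longer applies. The two pentagons closest to $\cQ_n$ are treated in \cite[Section 7]{DF} by elementary decompositions, which need only Theorems~\ref{mainthm} and~\ref{refthm} as input.

\end{document}
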